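\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mbox{\sc Opt}}
\newcommand{\LRU}{\mbox{\sc Lru}}
\newcommand{\FIFO}{\mbox{\sc Fifo}}
\newcommand{\FWF}{\mbox{\sc Fwf}}
\newcommand{\MARK}{\mbox{\sc RMark}}
\newcommand{\PARTITION}{\mbox{\sc Partition}}
\newcommand{\EQUITABLE}{\mbox{\sc Equitable}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathcal{RR}}
\newcommand{\new}{\mathtt{new}}

\begin{document}

\title{\Large Paging against the Diffuse Adversary, One Request at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A diffuse adversary generates page requests at random, and may never give a
  page probability more than $\epsilon$. Young determined the best
  deterministic and randomized competitive ratios against this adversary up to
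  a factor of about two.

  We give a simpler proof of his theorem. Each request gets a weight, chosen so
  that the nonzero weights follow the same periodic pattern on every input. The
  estimates then follow from inequalities about a single request, summed by
  linearity of expectation. Three of the four lower bounds need only
  independent uniform requests, and the fourth needs only $k+1$ pages, where
  $k$ is the cache size.

  Separately, we remove the additive loss of $1$ from the lower bounds.
\end{abstract}

\section{Introduction and Background}

In {\em paging}, a sequence of requests for items is served using a cache that
starts empty and holds at most $k$ items. A request is a {\em fault} if its item
is absent from the cache; the item must then be brought in. An algorithm $A$
pays one unit per eviction, and $A(s)$ is its (expected) cost on the sequence
$s$. Since at most $k$ items remain at the end, the cost is at least the number
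of faults minus $k$. The least possible cost is $\OPT(s)$. An {\em on-line}
algorithm acts without seeing future requests.

Cut the sequence greedily, from the left, into maximal blocks containing at most
$k$ distinct items. These are the {\em phases}. After each request, the
{\em marked} items are those requested so far in its phase. A {\em marking
algorithm} always has the marked items in its cache. An algorithm is {\em lazy}
if it evicts only on a fault with a full cache, and then evicts one item. The
lazy algorithms \LRU, \MARK, and \FIFO{} evict, respectively, the least recently
requested item, a uniformly random unmarked item, and the item loaded earliest.
The first two are marking algorithms. So is the non-lazy algorithm \FWF, whose
cache holds exactly the marked items.

An algorithm is {\em $c$-competitive} if, for some $b$, every $s$ satisfies
$A(s)\le c\cdot\OPT(s)+b$. The best $c$ for deterministic on-line algorithms is
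$k$ \cite{ST}. For randomized ones it is $H(k)\doteq\sum_{i=1}^k 1/i$
\cite{FKLMSY,MS}. Specifically, \PARTITION{} \cite{MS} and \EQUITABLE{}
\cite{ACN} are $H(k)$-competitive, and \MARK{} is $(2H(k)-1)$-competitive
\cite{ACN}. These three worst-case guarantees, which Young also quotes, are the
only results we use without proof. See \cite{BE} for general background, and
\cite{Bec,KLNP} for other models of random input.

Koutsoupias and Papadimitriou \cite{KP} introduced the {\em diffuse adversary}.
For $0<\epsilon\le1$, let $\Delta_\epsilon$ be the class of distributions on
request sequences under which, given any prefix, each item comes next with
probability at most $\epsilon$. Let $\R(\Delta_\epsilon,A)$ be the infimum of
those $c$ for which some $b$ satisfies
\[
  \E[A(r)]\le c\cdot\E[\OPT(r)]+b
\]
whenever the distribution of $r$ is in $\Delta_\epsilon$.\footnote{In
\cite{Young}, $b$ may depend on the distribution. For this to be meaningful, the
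distribution must be read as a source of arbitrarily long sequences, with $b$
independent of the length. Our proofs cover that reading too, since each lower
bound truncates a single endless source.}
Write $\R(\Delta_\epsilon)$ and $\RR(\Delta_\epsilon)$ for the infimum of
$\R(\Delta_\epsilon,A)$ over deterministic and over randomized on-line
algorithms. Koutsoupias and Papadimitriou proved that \LRU{} attains
$\R(\Delta_\epsilon)$. Young then estimated both ratios.

\begin{theorem}[Young \cite{Young}]\label{main}
  Let $\epsilon'=1/\lceil\epsilon^{-1}\rceil$ and
  \[
    \Phi(\epsilon,k)\doteq 1+\sum_{i=1}^{k-1}\frac1{\max\{\epsilon^{-1}-i,1\}}.
  \]
  The optimal ratios obey the following bounds.
  \begin{center}
    \renewcommand{\arraystretch}{1.4}
    \begin{tabular}{|c||c|c||c|c|}\hline
      & \multicolumn{2}{c||}{$\R(\Delta_\epsilon)$}
      & \multicolumn{2}{c|}{$\RR(\Delta_\epsilon)$}\\
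      range & lower & upper & lower & upper\\ \hline
      $\epsilon\le1/(k+1)$ & $\Phi(\epsilon,k)-1$ & $2\Phi(\epsilon,k)$
        & $\Phi(\epsilon',k)-1$ & $2\Phi(\epsilon,k)$\\ \hline
      $\epsilon\ge1/(k+1)$ & $\Phi(\epsilon,k)$ & $2\Phi(\epsilon,k)$
        & $H(k)$ & $H(k)$\\ \hline
    \end{tabular}
  \end{center}
  Every lazy marking algorithm meets the bound $2\Phi(\epsilon,k)$, while
  \FWF{} in general does not. \PARTITION{} and \EQUITABLE{} meet the bound
  $H(k)$, and \MARK{} has ratio at most $2H(k)-1$.
\end{theorem}

The arXiv text of \cite{Young} names \FIFO{} as an example of a lazy marking
algorithm. That example must be dropped. With $k=3$, the last request of
$abcdba$ makes \FIFO{} evict the marked item $b$, and Lemma~\ref{bad} shows that
the bound $2\Phi$ is false for \FIFO. We recall that the journal version gives
the ratio $k$ for both \FIFO{} and \FWF{} when $\epsilon\ge1/k$, so we claim no
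credit for that lemma.

The only earlier proofs we know of are Young's \cite{Young,Young98}. The
adversary in \cite{Young} builds its sequence phase by phase. It opens each
phase with a batch of never-requested items, whose size is tuned to $\epsilon$,
and then adapts to the algorithm's cache. The analysis estimates a conditional
fault probability at the random time when the $i$th distinct item of each phase
arrives. It sets small $\epsilon$ aside as a separate case, and compensates for
the terms lost to the opening batch. An independence lemma and Yao's principle
then transfer the bound to randomized algorithms.

Our lower bounds use none of these steps. The set of items and the length of the
sequence are fixed. The algorithm faults at a constant rate for an obvious
reason, and $\Phi$ enters only through a short bound on \OPT. Below the
threshold $1/(k+1)$ the requests are independent and uniform, even when
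$\epsilon^{-1}$ is not an integer, so one argument covers deterministic and
randomized algorithms alike.

Several ingredients are borrowed. Lemma~\ref{opt} is standard
\cite{FKLMSY,Young91}. Uniform requests to $k+1$ items give the textbook lower
bound $H(k)$ \cite[Thm.~13.2]{MR}. The order in which Lemma~\ref{above} hands
out probability is Young's. So is the inequality behind the upper bound, where
we save only the conditioning on random times and the padding of the last phase.
The idea of replacing costs by charges that can be bounded on each input is
described in the abstract of his preliminary version \cite{Young98}.

\section{Technical Overview}

\subsection{Phases and the Optimal Cost}

Let $P_1,\ldots,P_L$ be the sets of items requested in the phases of $s$. For
$\ell\ge2$, the first request in phase $\ell$ to each item of
$P_\ell\setminus P_{\ell-1}$ is called {\em new}. Let $\new(s)$ count the new
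requests.

\begin{lemma}[\cite{FKLMSY,Young91}]\label{opt}
  {\rm(a)} $\new(s)\le2\,\OPT(s)$.
  {\rm(b)} If all requests come from a set of $k+m$ items, then
  $\OPT(s)\le m(L-1)$.
\end{lemma}
\begin{proof}
  (a) Phases $\ell-1$ and $\ell$ together request
  $k+|P_\ell\setminus P_{\ell-1}|$ items, so they contain at least
  $|P_\ell\setminus P_{\ell-1}|$ evictions. Summing over $\ell$ counts each
  eviction at most twice.

  (b) Throughout phase $\ell$, hold $k$ of the $k+m$ items, including all of
  $P_\ell$. Each change of phase replaces at most $m$ items.
\end{proof}

\subsection{The Weight of a Request}

Define
\[
  w_i\doteq\frac1{\max\{\epsilon^{-1}-i,1\}},\qquad\mbox{so that}\qquad
  \Phi\doteq\Phi(\epsilon,k)=1+w_1+\cdots+w_{k-1}.
\]
A request that arrives when $i\ge1$ items are marked has {\em weight} $w_i$ if
its item is unmarked. All other requests have weight $0$. The number of marked
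items runs through $1,2,\ldots,k,1,2,\ldots$, advancing exactly at requests to
unmarked items. So on every input the nonzero weights are, in order,
\[
  w_1,\,w_2,\,\ldots,\,w_k,\;w_1,\,w_2,\,\ldots,\,w_k,\;\ldots,
\]
and each round of $k$ terms ends with the first request of a phase.

For the upper bound we show that the probability of any one unmarked item is at
most the expected weight of the next request. For the lower bounds we keep that
expected weight at most $\epsilon$, while giving probability $\epsilon$ to items
that the algorithm lacks.

\section{Upper Bound for Deterministic Algorithms}

\begin{lemma}\label{upper}
  If $A$ is a deterministic lazy marking algorithm and the distribution of $r$
  is in $\Delta_\epsilon$, then $\E[A(r)]\le2\Phi\cdot\E[\OPT(r)]+k$.
\end{lemma}
\begin{proof}
  $A$ pays at most once per fault, and faults at most $k$ times in the first
  phase. It enters phase $\ell\ge2$ with cache $P_{\ell-1}$. After $h$ new
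  requests in that phase, it holds those $h$ items and all but $h$ items of
  $P_{\ell-1}$. Call the $h$ missing items {\em holes}; they are unmarked. Every
  fault after the first phase is either new or a request to a hole made while
  fewer than $k$ items are marked.

  Fix a prefix that ends after the first phase, with $h$ holes and $i<k$ marks.
  Levy a charge of $hw_i$ unless the next request is to a marked item. (In
  particular, levy it if the sequence ends here.) Given the prefix, the charge
  is levied with some probability $q\ge1-i\epsilon$. The probability $p$ that a
  given hole comes next satisfies $p\le q$ and $p\le\epsilon$, so
  \[
    p/w_i=\max\{(\epsilon^{-1}-i)p,\;p\}\le\max\{1-i\epsilon,\;p\}\le q.
  \]
  Thus some hole comes next with probability at most $hw_iq$, the expected
  charge. Summing over prefixes, weighted by their probabilities, gives
  \[
    \E[A(r)]\le k+\E[\new(r)]+\E[\mbox{total charge}].
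  \]
  Within a phase, each $i\in\{1,\ldots,k-1\}$ is charged at most once, and $h$
  never exceeds the number of new requests in the phase. So the total charge is
  always at most $(\Phi-1)\,\new(r)$. Now apply Lemma~\ref{opt}(a).
\end{proof}

\section{Lower Bounds for Deterministic Algorithms}

All four lower bounds in the table come from the next lemma, in which $A$ may be
randomized.

\begin{lemma}\label{rate}
  Suppose an adversary draws an endless sequence from $k+m$ items, where
  $m\ge1$, never giving an item probability more than $\epsilon$. Suppose that,
  given any prefix leaving $i\ge1$ items marked, the next request is
  \begin{enumerate}
  \item[\rm(i)] a fault for $A$ with probability at least $m\epsilon$, and
  \item[\rm(ii)] to an unmarked item with probability at most
    $\epsilon/w_i=\max\{1-i\epsilon,\epsilon\}$.
  \end{enumerate}
  Then $\R(\Delta_\epsilon,A)\ge W$, where $W\doteq w_1+\cdots+w_k$.
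\end{lemma}
\begin{proof}
  Let $r$ consist of the first $T+1$ requests, and let $L$ be its number of
  phases. Its total weight is at least $W(L-1)$, and by (ii) has expectation at
  most $\epsilon T$. So Lemma~\ref{opt}(b) and (i) give
  \[
    \E[\OPT(r)]\le m\epsilon T/W
    \qquad\mbox{and}\qquad
    \E[A(r)]\ge m\epsilon T-k.
  \]
  Let $T\to\infty$.
\end{proof}

\begin{lemma}\label{above}
  If $\epsilon\ge1/(k+1)$, then $\R(\Delta_\epsilon)\ge\Phi(\epsilon,k)$.
\end{lemma}
\begin{proof}
  Fix a deterministic on-line $A$ and a set of $k+1$ items. Before each request,
  list an item $x$ that $A$ lacks, then the marked items other than $x$, then
  the rest. Go down the list, giving each item probability $\epsilon$, or
  whatever remains if that is less. The total reaches $1$ because
  $(k+1)\epsilon\ge1$.

  Since $x$ gets $\epsilon$, (i) holds with $m=1$. If every marked item gets
  $\epsilon$, the unmarked items share $1-i\epsilon$. Otherwise no unmarked item
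  other than $x$ gets anything. So (ii) holds. Finally $w_k=1$, so $W=\Phi$.
\end{proof}

\begin{lemma}\label{uniform}
  For every integer $n\ge\max\{k+1,\epsilon^{-1}\}$,
  \[
    \R(\Delta_\epsilon)\;\ge\;\RR(\Delta_\epsilon)\;\ge\;\sum_{i=1}^k\frac1{n-i}.
  \]
  If $\epsilon\le1/(k+1)$, both ratios are therefore at least
  $\Phi(\epsilon,k)-1$.
\end{lemma}
\begin{proof}
  Draw requests independently and uniformly from $n$ items. Any on-line
  algorithm, randomized or not, faults with probability at least $(n-k)/n$. With
  $i$ marks, an unmarked item is drawn with probability $1-i/n$. So
  Lemma~\ref{rate} applies with $m=n-k$ and with $1/n$ in place of $\epsilon$,
  for which the weights are $1/(n-i)$. As
  $\Delta_{1/n}\subseteq\Delta_\epsilon$, this gives the displayed bound.

  If $\epsilon\le1/(k+1)$, take $n=\lceil\epsilon^{-1}\rceil$ and discard the
  first term of the sum. Because $n-1<\epsilon^{-1}$, what remains is
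  \[
    \sum_{i=1}^{k-1}\frac1{n-1-i}\;\ge\;\sum_{i=1}^{k-1}\frac1{\epsilon^{-1}-i}
    \;=\;\Phi(\epsilon,k)-1.\qedhere
  \]
\end{proof}

We next treat the two algorithms that miss the upper bound. Note that
$2\Phi(1/k,k)=2+2H(k-1)<k$ for $k\ge7$.

\begin{lemma}\label{bad}
  If $\epsilon\ge1/k$, then \FWF{} and \FIFO{} both have ratio at least $k$.
\end{lemma}
\begin{proof}
  For each algorithm $A$ we draw requests from $k+1$ items so that
  $A(r)\ge k\,(\OPT(r)-1)$ always, and each request faults with probability at
  least $1/(k+1)$. Then $\E[A(r)]\to\infty$ with the length, and the lemma
  follows.

  For \FWF, use uniform requests. It pays $k(L-1)$, which is at least
  $k\cdot\OPT(r)$ by Lemma~\ref{opt}(b).

  For \FIFO, draw uniformly from $k$ of the items until the cache is full, and
  then proceed in rounds. At the start of a round, let $y$ be the item loaded
  last. Draw uniformly from the other $k$ items until \FIFO{} evicts $y$. Each
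  completed round costs \FIFO{} exactly $k$. Holding every item but $y$ costs at
  most $1$ per round.
\end{proof}

\section{Randomized Strategies}

Both lower bounds are contained in Lemma~\ref{uniform}. For
$\epsilon\le1/(k+1)$ it gives $\Phi(\epsilon,k)-1$, which is at least the
required $\Phi(\epsilon',k)-1$ because $\epsilon'\le\epsilon$. For
$\epsilon\ge1/(k+1)$, the choice $n=k+1$ gives $H(k)$.

The upper bound $2\Phi$ follows from Lemma~\ref{upper}, since
$\RR(\Delta_\epsilon)\le\R(\Delta_\epsilon)$. It also holds for \MARK, as one
sees by fixing its random choices. The worst-case guarantees for \PARTITION,
\EQUITABLE, and \MARK{} quoted in Section~1 hold on every sequence, and hence in
expectation under every distribution. Theorem~\ref{main} is now proved.

\section{Removing the Additive Loss}

This section is not needed for Theorem~\ref{main}. Young \cite{Young} suggested
that his lower bound for $\epsilon\le1/(k+1)$ could be improved. We show that
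the term $-1$ can be deleted, so that $\Phi\le\R(\Delta_\epsilon)\le2\Phi$ for
all $\epsilon$. The idea is to give each off-line eviction a phase of its own,
starting when the eviction happens. The off-line rule is a truncated form of
Belady's \cite{Bel}. Ordering the items by recency follows, as we recall it, the
conservative adversary of \cite{KP}.

\begin{theorem}
  For every $\epsilon$, $\R(\Delta_\epsilon)\ge\Phi(\epsilon,k)$. For
  $\epsilon\le1/(k+1)$, $\RR(\Delta_\epsilon)\ge\Phi(\epsilon',k)$.
\end{theorem}
\begin{proof}
  Use the items $1,\ldots,n$, where $n=\max\{k+1,\lceil\epsilon^{-1}\rceil\}$,
  and put $m=n-k$. Either $m=1$ or $m<\epsilon^{-1}-(k-1)$. Hence
  $m\epsilon\le1$, and $m\le1/w_i$ for $1\le i<k$.

  Fix a deterministic on-line $A$. Before each of $T$ requests, list $m$ items
  that $A$ lacks, then the others from most to least recently requested, with
  unrequested items last. Hand out probability as in Lemma~\ref{above}. Then
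  $\E[A(r)]\ge m\epsilon T-k$. For $1\le i<k$, either the $i$ most recently
  requested items all get $\epsilon$, or every other item with positive
  probability is among the first $m$. So, given the past,
  \begin{equation}\label{recent}
    \Pr[\mbox{the next item is not among the $i$ most recent}]
    \le\max\{1-i\epsilon,m\epsilon\}\le\epsilon/w_i.
  \end{equation}
  We will show that $\E[\OPT(r)]\le m\epsilon T/\Phi+m$, which gives the first
  assertion as $T\to\infty$. When $\epsilon=1/n$ the requests are uniform
  whatever $A$ does, so the bound on $\E[A(r)]$ holds for randomized $A$ too.
  Using $\epsilon'$ in place of $\epsilon$ then gives the second assertion.

  Let $\tau(u)$ be the first time $t$ at which $r_u,\ldots,r_t$ include $k$
  distinct items, or $\infty$ if there is none. Let $B$ be the lazy off-line
  algorithm that loads only on faults and, when it must evict at time $u$,
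  evicts the smallest cached item not requested during $[u,\tau(u)]$. There is
  such an item, because at most $k$ items are requested in that interval and
  one of them, $r_u$, is not cached.

  Each eviction opens a {\em ticket}, which closes at the next request to the
  evicted item. Open tickets belong to distinct items missing from a full cache,
  so at most $m$ are open at once.

  \begin{claim}\label{known}
    The prefix $r_1,\ldots,r_t$ determines the opening times $u$ of the tickets
    open after time $t$. For those with $\tau(u)\le t$ it also determines the
    item.
  \end{claim}
  Indeed, $\tau$ is nondecreasing, so the times $u$ with $\tau(u)\le t$ form an
  initial segment. The prefix determines this segment and suffices to simulate
  $B$ through it. A ticket opened after the segment cannot close by time $t$.
  Thus the faults up to time $t$ are the first requests to items, together with
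  the requests that close simulated tickets. Every fault but the first $k$ opens
  a ticket, so the claim follows.

  Now consider a ticket opened at time $u$ and still open after time $t<T$. If
  $r_u,\ldots,r_t$ include exactly $i<k$ distinct items, pay the ticket $w_i$ if
  $r_{t+1}$ is not one of them. Otherwise pay it $1$ if $r_{t+1}$ is its item.
  By Claim~\ref{known}, the prefix determines these rules. The conditional
  expected payment is at most $\epsilon$: in the first case by (\ref{recent}),
  and in the second by the definition of $\Delta_\epsilon$. So the expected
  total payment is at most $m\epsilon T$.

  A ticket can close only after time $\tau(u)$, so every closed ticket has
  received $w_1+\cdots+w_{k-1}+1=\Phi$. All but at most $m$ of the $B(r)$
  tickets close. Hence $\Phi\cdot(\E[B(r)]-m)\le m\epsilon T$, and
  $\OPT(r)\le B(r)$ finishes the proof.
\end{proof}

\end{document}
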